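\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorema}{Theorem A}
\numberwithin{equation}{section}
\def\C{\mathbb C}
\def\D{\mathbb D}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\cC{\mathcal C}
\def\ve{\varepsilon}
\def\diam{\operatorname{diam}}
\def\supp{\operatorname{supp}}
\def\re{\operatorname{Re}}

\title{Quasiregular removability, Lipschitz maps, and non linear potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K>1$. Tolsa and Uriarte-Tuero showed that a compact planar set is removable for bounded $K$-quasiregular maps if a certain Riesz capacity of homogeneity $2/(K+1)$ vanishes on it. We prove a converse for arbitrary compact sets: if $\dot C_{\alpha,p}(E)>0$, where $2-\alpha p=2/(K+1)$ and $p$ exceeds an absolute constant, then some Lipschitz image of $E$ is not removable, and the reverse capacity inequality holds. We also show that the only quasiconformal maps which preserve $K$-removability are the similarities. So, in contrast with the analytic case, the Painlev\'e problem for $K$-quasiregular maps has no bilipschitz invariant solution, and not even an affine invariant one. Finally, we show that Astala's bound for the expansion of dimension is sharp within the bilipschitz class of every compact set.
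\end{abstract}

\maketitle

\section{Introduction}

A map $g\in W^{1,2}_{\rm loc}(\Omega)$, $\Omega\subset\C$, is $K$-quasiregular if
$$|\bar\partial g|\le k\,|\partial g|\quad\mbox{a.e.,}\qquad k=\frac{K-1}{K+1},$$
and it is $K$-quasiconformal if it is also a homeomorphism. A compact set $E$ is $K$-removable if, whenever $\Omega\supset E$ is open, all bounded $K$-quasiregular maps on $\Omega\setminus E$ extend $K$-quasiregularly across $E$. To describe these sets geometrically is the Painlev\'e problem for $K$-quasiregular maps.

Write $\gamma(E)$ for the analytic capacity, that is, the supremum of $|g'(\infty)|$ over the functions $g$ analytic off $E$ with $|g|\le1$. By Stoilow's factorization and Ahlfors' criterion, $E$ is $K$-removable exactly when $\gamma(\phi(E))=0$ for every $K$-quasiconformal $\phi:\C\to\C$.

For $K=1$ the problem was solved by Tolsa \cite{T03} in terms of curvature of measures, and removability turned out to be a bilipschitz invariant \cite{T05}. For $K>1$ the critical dimension is
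$$d=\frac2{K+1}.$$
This comes from Astala's theorem \cite{A}, according to which
\begin{equation}\label{eqast}
\dim\phi(E)\le\frac{2K\dim E}{2+(K-1)\dim E}
\end{equation}
for $K$-quasiconformal $\phi$. Here $\dim$ is Hausdorff dimension. Sets of $\sigma$-finite $\mathcal H^d$ measure are $K$-removable \cite{ACMOU}. A stronger criterion, due to Tolsa and Uriarte-Tuero, involves Riesz capacities.

For $1<p<\infty$ we denote by $\cC_p$ the Riesz capacity $\dot C_{\alpha,p}$ with $2-\alpha p=d$. We only use its description by Wolff's theorem \cite[Chapter 4]{AH}: $\cC_p(E)\approx\sup\mu(E)$, where $\mu$ runs over the positive measures on $E$ such that
\begin{equation}\label{eqwolff}
\int_0^\infty\Bigl(\frac{\mu(B(x,r))}{r^d}\Bigr)^{q}\,\frac{dr}r\le1\quad\mbox{for all }x\in E,\qquad q=\frac1{p-1}.
\end{equation}
All these capacities have homogeneity $d$, and up to constants they decrease as $p$ grows.

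\begin{theorema}[\cite{TU}]
Let $K>1$ and $p_K=\frac{2K+1}{K+1}$. If $E$ is a compact subset of a ball $B$ and $\phi:\C\to\C$ is $K$-quasiconformal, then
$$\Bigl(\frac{\gamma(\phi(E))}{\diam\phi(B)}\Bigr)^{\frac{2K}{K+1}}\le C(K)\,\frac{\cC_{p_K}(E)}{(\diam B)^d}.$$
\end{theorema}

The examples in \cite{TU} show that $p_K$ cannot be increased. Like the earlier ones in \cite{A,ACMOU,U}, they are special Cantor sets. They leave open whether some condition on size of a quite different kind could detect many more removable sets.

A natural requirement for a condition on size is that it should pass to Lipschitz images. The vanishing of $\cC_p$ has this property \cite[Section 5.2]{AH}, and so do the usual conditions on Hausdorff measures, packing measures and covering numbers. Our main result reverses Theorem A for every compact set, at the price of a Lipschitz map and of a larger index.

\begin{theorem}\label{teomain}
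There is an absolute constant $p_0$ with the following property. Let $K>1$, $p\ge p_0$, and let $E$ be a compact subset of a closed ball $B$. Then there are a $1$-Lipschitz map $f:\C\to B$ and a $K$-quasiconformal map $\phi:\C\to\C$, equal to the identity outside $B$, such that
$$\Bigl(\frac{\gamma(\phi(f(E)))}{\diam B}\Bigr)^{\frac{2K}{K+1}}\ge c(K,p)\,\frac{\cC_{p}(E)}{(\diam B)^d}.$$
\end{theorem}

No regularity or separation is assumed on $E$. Together, the two theorems place the best possible condition on size between two capacities of the same homogeneity.

\begin{corollary}\label{cor}
Let $K>1$ and let $E\subset\C$ be compact. Each of the following statements implies the next one:
\begin{itemize}
\item[(a)] $\cC_{p_K}(E)=0$;
\item[(b)] all Lipschitz images of $E$ in $\C$ are $K$-removable;
\item[(c)] $\cC_{p_0}(E)=0$.
\end{itemize}
\end{corollary}

One may still hope for a characterization of $K$-removability which, like Tolsa's, takes the shape of the set into account but is invariant under bilipschitz maps. The next theorem rules this out for every $K>1$.

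\begin{theorem}\label{teorig}
Let $K>1$ and let $\Phi:\C\to\C$ be quasiconformal. Suppose that $\Phi$ maps all $K$-removable compact sets to $K$-removable sets, or that it maps all non $K$-removable compact sets to non $K$-removable sets. Then $\Phi(z)=az+b$.
\end{theorem}

For instance, the map $x+iy\mapsto x+i(1+\ve)y$ does not preserve $K$-removability for any $\ve>0$. Thus the class of $K$-removable sets determines the conformal structure of the plane.

Our last result identifies, apart from the endpoint, what a bilipschitz invariant sufficient condition can achieve.

\begin{theorem}\label{teobil}
For every compact set $E\subset\C$ and every $K>1$,
$$\sup_{f,\phi}\,\dim\phi(f(E))=\frac{2K\dim E}{2+(K-1)\dim E},$$
where $f:\C\to\C$ is bilipschitz and $\phi:\C\to\C$ is $K$-quasiconformal. In particular, if $\dim E>d$, then some bilipschitz image of $E$ is not $K$-removable.
\end{theorem}

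The map $f$ cannot be omitted here, since \eqref{eqast} can be improved for subsets of a line; see Prause and Smirnov \cite{PS} and Nissinen and Prause \cite{NP}.

All the extremal maps below come from Astala's iteration of radial stretchings \cite{A}, in the form with discs of unequal radii due to Uriarte-Tuero \cite{U}. The idea of mapping a separated Cantor subset of a general set onto a model is familiar at the level of dimension; see \cite{KMZ} and \cite{MS}. The difficulty in Theorem \ref{teomain} is that one works at the critical dimension, where a constant factor cannot be lost at each generation. The proof of Lemma \ref{lemline} follows Astala's method of holomorphic motions, with the use of symmetry from \cite{PS}.

The paper is organized as follows. Section \ref{seccantor} describes the model Cantor sets. Sections \ref{secprep} and \ref{secmain} contain the proof of Theorem \ref{teomain}. Theorems \ref{teorig} and \ref{teobil} are proved in Sections \ref{secrig} and \ref{secbil}, and Section \ref{secfin} says what remains open. We write $A\lesssim B$ if $A\le CB$, where $C$ may depend on $K$ and $p$. The area of $X$ is $|X|$, and $B(x,r)$ is an open disc.

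\section{Cantor sets and radial stretchings}\label{seccantor}

By a \emph{system of discs} we mean a tree of closed discs $D$, with radii $r(D)$ and root $\overline\D$, with the following properties. Every $D$ has a finite, non empty family of children. Each child $D'$ of $D$ has a concentric open \emph{protecting disc} $P(D')\subset D$, of radius $R(D')\,r(D)$. The protecting discs of the children of $D$ are pairwise disjoint. Finally,
$$r(D')=\sigma(D')^K\,R(D')\,r(D),\qquad 0<\sigma(D')\le\tfrac12.$$
The limit set $F$ consists of the points which belong to a disc of every generation. We put
$$t(\overline\D)=1,\qquad t(D')=\sigma(D')\,R(D')\,t(D).$$

\begin{lemma}[\cite{A,U}]\label{lemstretch}
For every system of discs there is a $K$-quasiconformal map $\phi:\C\to\C$, equal to the identity outside $\D$, such that each $\phi(D)$ is a disc of radius $t(D)$. If $D'$ is a child of $D$, then $\phi(P(D'))$ is the disc concentric with $\phi(D')$ of radius $R(D')\,t(D)$.
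\end{lemma}

\begin{proof}
Let $g_\sigma(z)$ equal $\sigma^{1-K}z$ for $|z|\le\sigma^K$, $z|z|^{1/K-1}$ for $\sigma^K\le|z|\le1$, and $z$ for $|z|\ge1$. This map is $K$-quasiconformal. Let $\phi_0$ be the identity, and suppose that $\phi_{n-1}$ is a similarity on each disc of generation $n-1$. Define $\phi_n$ by following $\phi_{n-1}$ with a rescaled copy of $g_{\sigma(D')}$ in the disc $\phi_{n-1}(P(D'))$, for each $D'$ of generation $n$.

The new distortion occurs only where $\phi_{n-1}$ is conformal, so $\phi_n$ is $K$-quasiconformal. Since $t(D)\le2^{-n}$ in generation $n$, the maps $\phi_n$ converge uniformly, and the limit has the stated properties.
\end{proof}

\begin{lemma}\label{lemenergy}
Let $m(D)>0$ be numbers such that $m(D')\le C_0R(D')^2m(D)$ whenever $D'$ is a child of $D$. Let $\nu\ne0$ be a measure on $\phi(F)$ with $\nu(\phi(D))\le m(D)$ for all $D$. Then
$$\gamma(\phi(F))\ge\frac{\|\nu\|^2}{64\,C_0}\Bigl(\sum_D\frac{m(D)^2}{t(D)}\Bigr)^{-1}.$$
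\end{lemma}

\begin{proof}
We may assume that the sum is finite. Then $\nu$ has no atoms. Let $D',D''$ be different children of $D$, and take $x\in\phi(D')$, $y\in\phi(D'')$, $z\in\phi(P(D''))$. If $\rho=R(D'')t(D)$, then $|x-y|\ge\rho/2$ and $|y-z|\le3\rho/2$, so that $|x-z|\le4|x-y|$. Hence
$$\int_{\phi(D'')}\frac{d\nu(y)}{|x-y|}\le\frac{4C_0\,m(D)}{\pi\,t(D)^2}\int_{\phi(P(D''))}\frac{dA(z)}{|x-z|}.$$
The sum of the right side over $D''$ is at most $8C_0m(D)/t(D)$. Integrating in $x$ and summing over $D$,
$$I:=\iint\frac{d\nu(x)\,d\nu(y)}{|x-y|}\le8C_0\sum_D\frac{m(D)^2}{t(D)}.$$

Restrict $\nu$ to the compact subset of $\phi(F)$ where its potential is at most $2I/\|\nu\|$. This keeps at least half of the mass. By comparison with a nearest point of that subset, the potential of the restricted measure is at most $4I/\|\nu\|$ in the whole plane. Its Cauchy transform shows that $\gamma(\phi(F))\ge\|\nu\|^2/(8I)$.
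\end{proof}

\section{Separation and packing}\label{secprep}

\subsection{Strategy for the proof of Theorem \ref{teomain}}
Take a measure $\mu$ on $E$ satisfying \eqref{eqwolff}. We will cut $E$ into separated pieces, collect the pieces in groups, and send each group into a protecting disc whose area is proportional to its mass. Then we repeat the process inside each group.

Mass is lost in two ways: in separating the pieces, and because finitely many smaller discs cannot fill a disc. Both losses must be summable over all generations. The hypothesis \eqref{eqwolff} gives no uniform rate of decay for the density of $\mu$, so the scales have to be chosen by a stopping time. For this to work, it is essential that the loss in Lemma \ref{lempack} depends on the median mass of the pieces, and not on the largest one.

\subsection{Separation}
Let $E'$ be compact and $r>0$. Two points of $E'$ are in the same \emph{$r$-component} if they are joined by a finite chain in $E'$ with steps of length less than $2r$. There are finitely many $r$-components. They are compact, and their mutual distances are at least $2r$.

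\begin{lemma}\label{lemsep}
Let $\mu$ be a measure on $E$ satisfying \eqref{eqwolff}, with $q\le1/2$. There is a compact set $E'\subset E$ with $\mu(E')\ge\mu(E)/2$ such that, if $m(x,r)$ denotes the mass of the $r$-component of $E'$ containing $x$, then
$$\sum_{i\in\Z}\Bigl(\frac{m(x,2^i)}{2^{id}}\Bigr)^{2q}\lesssim1\quad\mbox{for all }x\in E'.$$
\end{lemma}

\begin{proof}
For $x\in\supp\mu$ and $j\in\Z$ put
$$\theta_j(x)=2^{-jd}\mu(B(x,2^{j+2})),\qquad \ve_j(x)=c\,\bigl(2^{-jd}\mu(B(x,2^{j+3}))\bigr)^q.$$
By \eqref{eqwolff}, $\sum_j\theta_j(x)^q\lesssim1$, and we can fix $c\approx1$ so that $\sum_j\ve_j(x)\le1/16$.

For a random translate of the square grid of side $2^j$, the probability that $x$ is at distance less than $\ve_j(x)2^j$ from the grid lines is at most $4\ve_j(x)$. For each $j$, fix a translate for which these points have mass at most $4\int\ve_j\,d\mu$. Removing them for all $j$ costs at most $\mu(E)/4$. Let $E'$ be a compact subset of the rest of $\supp\mu$, with $\mu(E')\ge\mu(E)/2$.

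Fix $x\in E'$ and let $Q_j$ be the square of the $j$-th grid which contains it. If $y\in E'\cap Q_j$, then $B(y,2^{j+3})\supset B(x,2^{j+2})$. So the distance from $y$ to $\partial Q_j$ is at least
$$s_j:=c\,\theta_j(x)^q\,2^j.$$
Since $qd\le1/2$, the numbers $s_j$ increase from $0$ to $\infty$ as $j$ runs over $\Z$. If $s_j<2r\le s_{j+1}$, the $r$-component of $x$ lies in $Q_{j+1}\subset B(x,2^{j+2})$, and thus $m(x,r)\le2^{jd}\theta_j(x)$. Summing a geometric series,
$$\sum_{i:\,s_j<2^{i+1}\le s_{j+1}}\Bigl(\frac{m(x,2^i)}{2^{id}}\Bigr)^{2q}\lesssim\Bigl(\frac{2^{jd}\theta_j(x)}{s_j^d}\Bigr)^{2q}\approx\theta_j(x)^{2q(1-qd)}\lesssim\theta_j(x)^q.$$
It remains to sum over $j$.
\end{proof}

\subsection{Packing}

\begin{lemma}\label{lempack}
There are absolute constants $c_0,\kappa\in(0,1/2)$ and $C_1$ with the following property. Let $\ve>0$ and let $a_1,\ldots,a_n\in(0,c_0]$ satisfy
$$\sum_ia_i=1,\qquad\sum_{i:\,a_i\le\ve}a_i\ge\frac12.$$
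Then there are a non empty family of disjoint non empty sets $G_l\subset\{1,\ldots,n\}$ and disjoint open discs $P_l\subset\D$, of radii $R_l\le1/8$, such that
$$R_l^2=\sum_{i\in G_l}a_i\qquad\mbox{and}\qquad\sum_lR_l^2\ge1-C_1\ve^\kappa.$$
\end{lemma}

\begin{proof}
First we construct a fixed packing of $\D$. Let $\mathcal Q_j$ be the standard grid of closed squares of side $\ell_j=32^{-j}$, and let $X_0=\overline\D$. For $j\ge1$, let $\mathcal F_j$ consist of the open discs of radius $\ell_j/4$ which are concentric with a square of $\mathcal Q_j$ and are contained in $X_{j-1}$. Remove them from $X_{j-1}$ to get $X_j$.

Every $Q\in\mathcal Q_j$ contains an open disc of radius $\ell_j/8$ disjoint from $X_j$. This is clear if the central disc of $Q$ is in $\mathcal F_j$. Otherwise the central disc contains a point $w$ which lies outside $\overline\D$ or in a disc removed earlier. Then some open disc of radius $\ell_j/8$ containing $w$ misses $X_{j-1}$, and that disc lies in $Q$.

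So at least one of the $32^2$ squares of $\mathcal Q_{j+1}$ in $Q$ misses $X_j$. Counting the squares of $\mathcal Q_{j+1}$ which meet $X_j$, we get by induction
$$|X_j|\le C(1-32^{-2})^j=C\ell_j^\eta,$$
with $\eta\in(0,1)$ absolute.

Think of the discs of $\mathcal B_j=\mathcal F_1\cup\dots\cup\mathcal F_j$ as bins, the size of a bin being its squared radius. There are at most $16\ell_j^{-2}$ bins in $\mathcal B_j$, and their total size is at least $1-C\ell_j^\eta$. Fix $j_0$ so that the total size of $\mathcal B_{j_0}$ is at least $3/4$, and put $c_0=\ell_{j_0}^2/100$.

We may assume that $\ve\le1$. Put the numbers $a_i>\ve$, one at a time, in any bin of $\mathcal B_{j_0}$ with enough free room. They all fit. Indeed, if one did not, the total free room would be less than $16\ell_{j_0}^{-2}c_0<1/4$, and the numbers already placed would add up to more than $1/2$.

Now let $j\ge j_0$ be the largest integer with $\ell_j\ge\ve^{1/4}$, or $j=j_0$ if there is none. Put the remaining numbers, one at a time, in the bins of $\mathcal B_j$. Either they all fit, or at some moment every bin has free room less than $\ve$. In the second case the numbers placed add up to at least
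$$1-C\ell_j^\eta-16\ell_j^{-2}\ve\ge1-C_1\ve^{\eta/4}.$$
At least one number is placed, because $c_0$ is smaller than the size of each bin of $\mathcal B_{j_0}$. Finally, discard the empty bins and shrink each of the others until its size equals its content. The lemma follows with $\kappa=\eta/4$.
\end{proof}

\section{Proof of Theorem \ref{teomain}}\label{secmain}

Put $p_0=1+4/\kappa$, so that $p\ge p_0$ means $4q\le\kappa$. We may assume that $B=\overline\D$ and $\cC_p(E)>0$. Choose $\mu$ as in \eqref{eqwolff} with $\mu(E)\approx\cC_p(E)$, and take $E'$ from Lemma \ref{lemsep}.

Let $0<\delta<c_0^2$ be a small constant, depending only on $q$, to be fixed below. After restricting $\mu$ to $E'$ and multiplying it by a constant, we have
\begin{equation}\label{eqsmall}
\sum_{i\in\Z}\Bigl(\frac{m(x,2^i)}{2^{id}}\Bigr)^{2q}\le\delta^{2q}\quad(x\in E'),\qquad m_0:=\mu(E')\approx\cC_p(E).
\end{equation}
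In particular $m(x,r)\le\delta r^d$ for dyadic $r$. Taking $r=2$ gives $m_0\le2\delta$.

\subsection{The stopping time construction}
Let $A\subset E'$ be compact with $\mu(A)>0$. Its \emph{$r$-pieces} are those intersections of $A$ with $r$-components of $E'$ which have positive mass. A number $r\in2^\Z$ is \emph{admissible} for $A$ if
\begin{itemize}
\item[(i)] every $r$-piece has mass at most $c_0\mu(A)$, and
\item[(ii)] the $r$-pieces of mass at most $\mu(A)^2/r^d$ carry at least half of $\mu(A)$.
\end{itemize}
All sufficiently small $r\in2^\Z$ are admissible, because $m(x,r)\le\delta r^d$.

We define a tree of compact sets $A$, each with a number $\bar r(A)>0$. The first one is $A_0=E'$, with $\bar r(A_0)=2^{-K}$ and $R(A_0)=1$. Given $A$ and $\bar r(A)$, let $r(A)$ be the largest admissible number not exceeding $\bar r(A)$, and set
$$\vartheta(A)=\frac{\mu(A)}{r(A)^d}.$$
Apply Lemma \ref{lempack}, with $\ve=\vartheta(A)$, to the masses of the $r(A)$-pieces divided by $\mu(A)$. For each $l$, the union of the pieces indexed by $G_l$ is a child $A'$ of $A$. We put
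$$R(A')=R_l=\Bigl(\frac{\mu(A')}{\mu(A)}\Bigr)^{1/2},\qquad\bar r(A')=2^{-K}R(A')\,r(A).$$

At the same time we get a system of discs $D(A)$, with radii $r(A)$. The only child of $\overline\D$ is $D(A_0)$, with protecting disc $\D$. The protecting discs of the children of $D(A)$ are the images of the discs $P_l$ under a similarity from $\overline\D$ onto $D(A)$. The bound $r(A)\le\bar r(A)$ says precisely that $\sigma\le1/2$.

\subsection{The packing condition}

\begin{lemma}\label{lemcarl}
We have $\vartheta(A)\le1$ for every $A$ in the tree, and
$$S:=\sum_A\vartheta(A)^{4q}\mu(A)\le C(q)\,\delta^{2q}\,m_0.$$
\end{lemma}

\begin{proof}
Say that $A$ is of type I if $2r(A)\le\bar r(A)$, and of type II otherwise.

Let $A$ be of type I. Then $r=2r(A)$ is not admissible. Write $\vartheta'=\mu(A)/r^d\ge\vartheta(A)/2$. Whichever of (i), (ii) fails, there is a subset of $A$ of mass at least $c_0\mu(A)$ on which
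$$\frac{m(x,r)}{r^d}\ge\min(c_0,\vartheta')\,\vartheta'.$$
The left side is at most $\delta<c_0^2$. So $\vartheta'<c_0$, whence $\vartheta(A)\le1$, and the right side is at least $\vartheta(A)^2/4$. Therefore
$$\vartheta(A)^{4q}\mu(A)\le\frac4{c_0}\int_A\Bigl(\frac{m(x,2r(A))}{(2r(A))^d}\Bigr)^{2q}d\mu(x).$$
The sets containing a given $x$ form a chain, along which $r(A)$ strictly decreases. By \eqref{eqsmall}, the sets of type I contribute at most $4c_0^{-1}\delta^{2q}m_0$ to $S$.

Now let $A\ne A_0$ be of type II, with parent $\widehat A$. Then $r(A)>2^{-K-1}R(A)\,r(\widehat A)$. Since $(K+1)d=2$, $d<1$ and $R(A)\le1/8$,
$$\vartheta(A)\le4R(A)^{2-d}\,\vartheta(\widehat A)\le\tfrac12\,\vartheta(\widehat A).$$
If $A_0$ is of type II, then $\vartheta(A_0)\le4m_0\le8\delta$. By induction, $\vartheta\le1$ on the whole tree. Moreover, the part $S_n$ of $S$ coming from the first $n$ generations is finite and satisfies
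$$S_n\le4c_0^{-1}\delta^{2q}m_0+(8\delta)^{4q}m_0+2^{-4q}S_n.$$
Absorb the last term and let $n\to\infty$.
\end{proof}

\subsection{End of the proof}
Let $E''$ be the compact set of points which belong to a set $A$ of every generation. By Lemma \ref{lempack}, the part of $A$ not covered by its children has mass at most $C_1\vartheta(A)^\kappa\mu(A)$. Since $4q\le\kappa$, we get $\mu(E'\setminus E'')\le C_1S$. By Lemma \ref{lemcarl} we can fix $\delta$ so that
$$\mu(E'')\ge m_0/2\qquad\mbox{and}\qquad S\le m_0.$$

For $x\in E''$, let $f(x)$ be the common point of the discs $D(A)$ with $x\in A$. If $f(x)\ne f(y)$, then $x$ and $y$ lie in different children of some $A$, and hence in different $r(A)$-components. So
$$|f(x)-f(y)|\le2r(A)\le|x-y|.$$
Extend $f$ to $\C$ by Kirszbraun's theorem, and compose with the nearest point projection onto $\overline\D$. The resulting map is $1$-Lipschitz. Every nested sequence of sets $A$ has non empty intersection, so $f(E)$ contains the limit set $F$ of the system.

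Let $\phi$ be the map of Lemma \ref{lemstretch}, and let $\nu$ be the image of $\mu|_{E''}$ under $\phi\circ f$. The hypotheses of Lemma \ref{lemenergy} hold with $C_0=1$, $m(\overline\D)=m_0$ and $m(D(A))=\mu(A)$. Taking products over $A$ and its ancestors,
$$r(A)=\prod\sigma^KR,\qquad t(D(A))=\prod\sigma R,\qquad\frac{\mu(A)}{m_0}=\prod R^2.$$
Thus $t(D(A))^K=r(A)\,(\mu(A)/m_0)^{(K-1)/2}$, which gives
$$\frac{\mu(A)}{t(D(A))}=m_0^{\frac{K-1}{2K}}\,\vartheta(A)^{\frac{K+1}{2K}}\le m_0^{\frac{K-1}{2K}}\,\vartheta(A)^{4q}.$$
Consequently,
$$\sum_D\frac{m(D)^2}{t(D)}\le m_0^2+m_0^{\frac{K-1}{2K}}S\le2\,m_0^{1+\frac{K-1}{2K}}.$$
By Lemma \ref{lemenergy} and \eqref{eqsmall},
$$\gamma(\phi(f(E)))\ge\gamma(\phi(F))\gtrsim m_0^{\frac{K+1}{2K}}\approx\cC_p(E)^{\frac{K+1}{2K}}.$$
This proves Theorem \ref{teomain}. \qed

\section{Proof of Theorem \ref{teorig}}\label{secrig}

The maps which preserve non removability form a semigroup. If one of them is not conformal, we will compose copies of it to get another with very large dilatation. That map flattens every generation of a suitable Cantor set, and a flat generation cannot be expanded at the extremal rate.

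Besides quasisymmetry, we use Astala's area theorem \cite{A}, \cite[Chapter 13]{AIM}: if $\phi:\C\to\C$ is $K$-quasiconformal and $X$ is a measurable subset of a disc $B$, then
\begin{equation}\label{eqarea}
\frac{|\phi(X)|}{|\phi(B)|}\le C(K)\Bigl(\frac{|X|}{|B|}\Bigr)^{1/K}.
\end{equation}

\subsection{Distortion of segments}

\begin{lemma}\label{lemline}
Let $K>1$. There are numbers $\omega_T\to0$, as $T\to\infty$, such that if $z_0,\ldots,z_T$ divide a segment into $T$ equal parts and $\phi:\C\to\C$ is $K$-quasiconformal, then
$$\sum_{j=1}^T|\phi(z_j)-\phi(z_{j-1})|\le\omega_T\,T^{\frac{K-1}{2K}}\,|\phi(z_T)-\phi(z_0)|.$$
\end{lemma}

\begin{proof}
We may assume that $z_j=j/T$ and that $\phi$ fixes $0$ and $1$. If the lemma fails, there are $c>0$, a sequence $T\to\infty$ and corresponding maps $\phi$ for which the sum $\Sigma$ on the left is at least $c\,T^{(K-1)/2K}$.

Write the Beltrami coefficient of $\phi$ as $k\xi$, with $|\xi|\le1$. For $\lambda\in\D$, let $\phi_\lambda$ be the quasiconformal map with coefficient $\lambda\xi$ which fixes $0$ and $1$. By the Ahlfors--Bers theorem \cite[Chapter 5]{AIM}, the non vanishing functions $r_j(\lambda)=\phi_\lambda(z_j)-\phi_\lambda(z_{j-1})$ are holomorphic, and $r_j'(0)$ is linear in $\xi$. Put $w_j=|r_j(k)|/\Sigma$ and
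$$H_T=-\frac{\sum_jw_j\log w_j}{\log T}\in[0,1],\qquad\Lambda_T(\lambda)=-\frac{\sum_jw_j\log r_j(\lambda)}{\log T},$$
where the logarithms are real at $\lambda=0$. Then $\Lambda_T(0)=1$ and
$$\re\Lambda_T(k)=H_T-\frac{\log\Sigma}{\log T}.$$

The open discs with diameters $[z_{j-1},z_j]$ are disjoint. By quasisymmetry and a comparison of areas, $\sum_j|r_j(\lambda)|^2\le C(\rho)$ for $|\lambda|\le\rho<1$. Jensen's inequality then gives $2\re\Lambda_T\ge H_T-o(1)$, locally uniformly in $\D$. So along a subsequence $H_T\to H$ and $\Lambda_T\to\Lambda$, where $\Lambda$ is holomorphic and
$$\Lambda(0)=1,\qquad\re\Lambda\ge\frac H2,\qquad\re\Lambda(k)\le H-\frac{K-1}{2K}.$$
By Harnack's inequality,
$$\frac1K\Bigl(1-\frac H2\Bigr)\le\re\Lambda(k)-\frac H2\le\frac H2-\frac{K-1}{2K}.$$
This forces $H=1$, with equality in Harnack's inequality. Hence
$$\Lambda(\lambda)=\frac12+\frac12\,\frac{1-\lambda}{1+\lambda},\qquad\Lambda'(0)=-1.$$

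Now define $\widetilde r_j$ and $\widetilde\Lambda_T$ in the same way, with the same weights $w_j$, but from the coefficient
$$\widetilde\xi(z)=\tfrac12\bigl(\xi(z)+\overline{\xi(\bar z)}\bigr).$$
For real $\lambda$, the normalized map with coefficient $\lambda\overline{\xi(\bar z)}$ is $\overline{\phi_\lambda(\bar z)}$. By linearity, $\widetilde r_j'(0)=\re r_j'(0)$, and so $\widetilde\Lambda_T'(0)=\re\Lambda_T'(0)$. As before, a subsequence of $\widetilde\Lambda_T$ converges to some $\widetilde\Lambda$. It satisfies $\widetilde\Lambda(0)=1$ and $\widetilde\Lambda'(0)=-1$.

For real $\lambda$, the map with coefficient $\lambda\widetilde\xi$ preserves $\R$, so the numbers $\widetilde r_j(\lambda)$ are positive and add up to $1$. By Jensen's inequality, $\widetilde\Lambda_T(\lambda)\ge H_T$. Thus $\widetilde\Lambda\ge1=\widetilde\Lambda(0)$ on $(-1,1)$, which contradicts $\widetilde\Lambda'(0)=-1$.
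\end{proof}

\subsection{Maps with large dilatation}

\begin{lemma}\label{lemflat}
For each $K>1$ there is $T=T(K)$ such that every quasiconformal map $\Psi:\C\to\C$ with maximal dilatation greater than $T$ sends some non $K$-removable compact set to a $K$-removable one.
\end{lemma}

\begin{proof}
The integer $T$ will be fixed at the end. The essential range of $D\Psi$ contains an invertible linear map $M$ with dilatation greater than $T$. Composing with similarities, we may assume that $M(u+iv)=u+iav$, with $0<a<1/T$. Since $\Psi$ is differentiable a.e., there are a measurable set $X$ of positive area and $r_0>0$ such that
\begin{equation}\label{eqdiff}
|\Psi(y)-\Psi(x)-M(y-x)|\le\frac a2\,|y-x|\qquad\mbox{if }x\in X,\ |y-x|\le r_0.
\end{equation}
Call $\overline B(x,r)$ \emph{good} if $x\in X$ and $|X\cap B(x,r/2)|>\frac12|B(x,r/2)|$. Rescaling around a density point of $X$, we may assume that $r_0=1$ and that $\overline\D$ is good.

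\smallskip
\noindent\emph{Construction of the set.} Suppose that the discs of generation $n-1$ are good and have a common radius $r$. Let $N=N_n$ be a large integer, and put
$$R=\frac1{8N},\qquad\sigma=\frac{16}N.$$
We require that $N\ge\max(32,T)$ and $4\sigma^K<a$. By the Lebesgue density theorem we can also require the following, for each disc $D=\overline B(x,r)$ of generation $n-1$: the points $y\in X\cap B(x,r/2)$ such that $\overline B(y,s)$ is good for all $s\le r/N$ form a set of area greater than $\pi r^2/8$.

A maximal $2Rr$-separated subset of this set has at least $1/(32R^2)\ge N^2$ points. Choose $N^2$ of them as the centers of the children of $D$, with parameters $R$ and $\sigma$. The children are good, and their radius is
$$r'=\sigma^KRr\approx N^{-K-1}r.$$

This defines a system of discs, with limit set $F$. Split the mass equally among the children at each step. Then $m(D')=64R^2m(D)$. Since $\sigma R=2/N^2$, generation $n$ contributes $2^{-n}$ to $\sum m(D)^2/t(D)$. By Lemma \ref{lemenergy}, $F$ is not $K$-removable.

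\smallskip
\noindent\emph{The image is removable.} For a disc $D=\overline B(x,r)$ of the system put $D^*=\overline B(\Psi(x),2r)$. By \eqref{eqdiff}, $\Psi(D)\subset D^*$. Let $\phi:\C\to\C$ be any $K$-quasiconformal map. We claim that
\begin{equation}\label{eqstep}
\sum_{D'\text{ child of }D}\diam\phi(D'^*)\le C(K)\,\omega_T\,\diam\phi(D^*).
\end{equation}

If $y,y'$ are the centers of two children, then \eqref{eqdiff} gives $|\Psi(y)-\Psi(y')|\ge aRr>4r'$. So the discs $D'^*$ are pairwise disjoint. Put $u_j=r(j/T-1/2)$ and $z_j=\Psi(x)+u_j$, for $0\le j\le T$. Let $\mathcal G_j$ be the family of children whose center $y$ satisfies $u_{j-1}\le\re(y-x)<u_j$.

The protecting discs of these children lie in a rectangle with sides $2r/T$ and $2r$, so $\#\mathcal G_j\lesssim N^2/T$. By \eqref{eqdiff}, $|\Psi(y)-z_j|\le2r/T$, so the corresponding discs $D'^*$ lie in $B_j=\overline B(z_j,3r/T)$. The fraction of the area of $B_j$ which they occupy is at most
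$$C\,\frac{N^2}T\Bigl(\frac{Tr'}r\Bigr)^2\lesssim TN^{-2K}.$$
By quasisymmetry, the Cauchy--Schwarz inequality and \eqref{eqarea},
\begin{align*}
\sum_{D'\in\mathcal G_j}\diam\phi(D'^*)&\lesssim(\#\mathcal G_j)^{1/2}\,\Bigl|\phi\Bigl(\bigcup_{D'\in\mathcal G_j}D'^*\Bigr)\Bigr|^{1/2}\\
&\lesssim\frac N{T^{1/2}}\,\bigl(TN^{-2K}\bigr)^{\frac1{2K}}\,|\phi(B_j)|^{1/2}\\
&\lesssim T^{-\frac{K-1}{2K}}\,|\phi(z_j)-\phi(z_{j-1})|.
\end{align*}
All the constants depend only on $K$. Summing over $j$ and using Lemma \ref{lemline}, we get \eqref{eqstep}.

Fix $T$ so that $C(K)\,\omega_T\le1/2$. Iterating \eqref{eqstep} shows that $\mathcal H^1(\phi(\Psi(F)))=0$, and so $\gamma(\phi(\Psi(F)))=0$ by Painlev\'e's theorem. As $\phi$ was arbitrary, $\Psi(F)$ is $K$-removable.
\end{proof}

\subsection{End of the proof}
Let $\mathcal S$ be the family of quasiconformal maps of $\C$ which send non $K$-removable compact sets to non $K$-removable sets. It contains the maps $az+b$, $a\ne0$, and it is closed under composition. Under the hypotheses of the theorem, $\Phi^{-1}$ or $\Phi$ belongs to $\mathcal S$. Let $K_*$ be the supremum of the maximal dilatations of the maps in $\mathcal S$. By Lemma \ref{lemflat}, $K_*<\infty$.

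Take $\Psi\in\mathcal S$ and an invertible $M$ in the essential range of $D\Psi$, with dilatation $\Delta$. By the singular value decomposition, there is a rotation $O$ such that $MOM$ has dilatation $\Delta^2$. For $\ve>0$, the set $X$ where $\|D\Psi-M\|<\ve$ has positive area.

Quasiconformal maps and their inverses preserve null sets, so $O\Psi(X)$ has positive area too. By Fubini's theorem, some translate $O\Psi(X)+b$ meets $X$ in positive area. Hence the map
$$z\mapsto\Psi(O\Psi(z)+b),$$
which belongs to $\mathcal S$, has derivative within $2\|M\|\ve+\ve^2$ of $MOM$ on a set of positive area. Letting $\ve\to0$, we get $K_*\ge\Delta^2$.

Taking the supremum over $M$ and $\Psi$ gives $K_*\ge K_*^2$. So $K_*=1$, and every map in $\mathcal S$ is conformal. This proves Theorem \ref{teorig}. \qed

\section{Proof of Theorem \ref{teobil}}\label{secbil}

The upper bound is \eqref{eqast}. For the lower bound we may assume that $\dim E>0$ and $E\subset Q_0=[-\frac12,\frac12)^2$. Take $0<s<s_1<\dim E$. By Frostman's lemma there is a probability measure $\mu$ on $E$ with $\mu(Q)\le C_\mu\,\ell(Q)^{s_1}$ for all squares $Q$, where $\ell(Q)$ is the side length. Fix an integer $L\ge2^{K+1}$, and let $N$ be a large multiple of $L$.

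\subsection{Selection of a Cantor subset}
We select a tree of squares of positive mass, starting with $Q_0$. Divide a selected square $Q$ into $N^2$ equal half open squares, and discard those of mass less than $\mu(Q)/(2N^2)$. Classify the rest by their mass, up to a factor $2$, and by their row and column modulo $L$. The children of $Q$ are the squares of a class with the largest total mass.

Let $n(Q)\le(N/L)^2$ be the number of children. If $N$ is large enough, each child $Q'$ satisfies
$$n(Q)\,\mu(Q')\ge\frac{\mu(Q)}{CL^2\log N}\ge N^{s-s_1}\mu(Q).$$
For $Q$ of generation $j$, let $\Pi(Q)$ be the product of the numbers $n(\cdot)$ over its strict ancestors. Multiplying the last inequalities,
\begin{equation}\label{eqpi}
\Pi(Q)\ge\frac{N^{(s-s_1)j}}{\mu(Q)}\ge C_\mu^{-1}N^{sj}.
\end{equation}

Let $B_Q$ be the closed disc concentric with $Q$ of radius $\ell(Q)$. The discs associated with the children of $Q$ are disjoint and lie in the interior of $B_Q$. Each of them meets $E$, so their limit set $E_0$ is contained in $E$.

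\subsection{The bilipschitz rearrangement}
We define a system of discs $D_Q$, with radii $\ell(Q)$, indexed by the same tree. Put $D_{Q_0}=\overline\D$. Given $D_Q$, let $b=\lceil\sqrt{n(Q)}\,\rceil\le N/L$. Divide the square of side $\ell(Q)$ concentric with $D_Q$ into $b^2$ equal squares. The protecting discs of the children are the discs inscribed in $n(Q)$ of them. Thus
$$R=\frac1{2b}\ge\frac1{4\sqrt{n(Q)}},\qquad\sigma^K=\frac1{NR}\le\frac2L\le2^{-K}.$$
Let $F$ be the limit set.

Consider two families of $n$ disjoint closed discs of radius $1/N$ in $\D$. There is a diffeomorphism, compactly supported in $\D$, which translates the $i$-th disc of the first family onto the $i$-th disc of the second. To obtain it, shrink the discs, move them, expand them again, and extend this isotopy. For fixed $N$ we need only finitely many such diffeomorphisms, so they have a common bilipschitz constant $L_N$.

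Now apply rescaled copies of them one generation after another, as in \cite{GV}. The map obtained after $j$ steps translates $B_Q$ onto $D_Q$ for each $Q$ of generation $j$. At every point, at most one of its factors has derivative different from the identity. So it is $L_N$-bilipschitz. In the limit we get a bilipschitz map $f:\C\to\C$ with $f(E_0)=F$.

\subsection{The dimension of the image}
Let $\phi$ be the map of Lemma \ref{lemstretch}, and let $\nu$ be the measure on $\phi(F)$ with $\nu(\phi(D_Q))=1/\Pi(Q)$. We have $\sigma R=R^{1-1/K}N^{-1/K}$. So by \eqref{eqpi}, for $Q$ of generation $j$,
$$t(D_Q)\ge4^{-j}N^{-j/K}\,\Pi(Q)^{-\frac{K-1}{2K}}\ge c\,\Pi(Q)^{-1/\tau},$$
where $c$ is independent of $Q$ and
$$\frac1\tau=\frac{K-1}{2K}+\frac1s\Bigl(\frac1K+\frac{\log4}{\log N}\Bigr).$$

Given $y\in\phi(F)$ and $0<\rho<1/N$, take the last $Q$ such that $y\in\phi(D_Q)$ and $t(D_Q)\ge\rho$. Since $\sigma R\ge1/N$, we have $Q\ne Q_0$ and $t(D_Q)\le N\rho$. The disc $B(y,\rho)$ lies in $\phi(P(D_Q))$, which meets $\phi(F)$ only inside $\phi(D_Q)$. Hence
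$$\nu(B(y,\rho))\le\frac1{\Pi(Q)}\le(N\rho/c)^\tau,$$
and $\dim\phi(f(E))\ge\tau$. Letting $N\to\infty$ and then $s\to\dim E$ gives the formula in the theorem.

If $\dim E>d$, the supremum exceeds $1$. Compact sets of dimension greater than $1$ have positive analytic capacity, so some $f(E)$ is not $K$-removable. \qed

\section{Final remarks}\label{secfin}

We have not obtained a characterization of the $K$-removable sets, and that problem remains open. By Theorem \ref{teorig}, any solution has to be sensitive to arbitrarily small changes of the conformal structure.

There is also a gap between the two indices in Corollary \ref{cor}. The proof allows $p_0=10^5$, and no attempt was made to optimize this value. It is governed by the exponent $\kappa$ in Lemma \ref{lempack}, that is, by the rate at which a disc can be filled with smaller discs. We do not know the least index for which Theorem \ref{teomain} holds, nor whether condition (b) of Corollary \ref{cor} is equivalent to the vanishing of a single Riesz capacity.

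\begin{thebibliography}{ACMOU}

\bibitem[AH]{AH} D.~R. Adams and L.~I. Hedberg, \emph{Function spaces and potential theory}, Grundlehren Math. Wiss. 314, Springer, 1996.

\bibitem[A]{A} K.~Astala, Area distortion of quasiconformal mappings, \emph{Acta Math.} 173 (1994), 37--60.

\bibitem[ACMOU]{ACMOU} K.~Astala, A.~Clop, J.~Mateu, J.~Orobitg and I.~Uriarte-Tuero, Distortion of Hausdorff measures and improved Painlev\'e removability for quasiregular mappings, \emph{Duke Math. J.} 141 (2008), 539--571.

\bibitem[AIM]{AIM} K.~Astala, T.~Iwaniec and G.~Martin, \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton University Press, 2009.

\bibitem[GV]{GV} F.~W. Gehring and J.~V\"ais\"al\"a, Hausdorff dimension and quasiconformal mappings, \emph{J. London Math. Soc.} (2) 6 (1973), 504--512.

\bibitem[KMZ]{KMZ} T.~Keleti, A.~M\'ath\'e and O.~Zindulka, Hausdorff dimension of metric spaces and Lipschitz maps onto cubes, \emph{Int. Math. Res. Not.} (2014), 289--302.

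\bibitem[MS]{MS} P.~Mattila and P.~Saaranen, Ahlfors--David regular sets and bilipschitz maps, \emph{Ann. Acad. Sci. Fenn. Math.} 34 (2009), 487--502.

\bibitem[NP]{NP} P.~Nissinen and I.~Prause, On quasiconformal dimension distortion for subsets of the real line, arXiv:2402.01291.

\bibitem[PS]{PS} I.~Prause and S.~Smirnov, Quasisymmetric distortion spectrum, \emph{Bull. Lond. Math. Soc.} 43 (2011), 267--277.

\bibitem[T03]{T03} X.~Tolsa, Painlev\'e's problem and the semiadditivity of analytic capacity, \emph{Acta Math.} 190 (2003), 105--149.

\bibitem[T05]{T05} X.~Tolsa, Bilipschitz maps, analytic capacity, and the Cauchy integral, \emph{Ann. of Math.} (2) 162 (2005), 1243--1304.

\bibitem[TU]{TU} X.~Tolsa and I.~Uriarte-Tuero, Quasiconformal maps, analytic capacity, and non linear potentials, \emph{Duke Math. J.} 162 (2013); arXiv:0907.4188.

\bibitem[U]{U} I.~Uriarte-Tuero, Sharp examples for planar quasiconformal distortion of Hausdorff measures and removability, \emph{Int. Math. Res. Not.} (2008), rnn047.

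\end{thebibliography}

\end{document}
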